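\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fpm}{\mathbb{F}_{2^m}}
\newcommand{\Fptwom}{\mathbb{F}_{2^{2m}}}

\begin{document}
\title{A short proof of the inequivalence of the Pott-Zhou APN functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Kaspers and Zhou that classifies the Pott-Zhou APN functions on the field with $2^{2m}$ elements up to CCZ-equivalence. After the usual passage to EA-equivalence, the proof needs only one fact from linear algebra: a vector in the plane that is parallel to two independent vectors is zero. It covers all even $m\ge4$ at once and involves neither group theory nor computer calculations.
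\end{abstract}

\section{Introduction}
\label{sec:intro}

Almost perfect nonlinear (APN) functions are the functions on $\F_2^n$ whose derivatives are as close to injective as characteristic two allows. This makes them optimal against differential cryptanalysis. Many constructions are known, but different parameters in a construction often describe the same function up to CCZ-equivalence. To count APN functions, one therefore has to prove inequivalence.

Kaspers and Zhou~\cite{KZ} did this for the functions
\begin{equation}
\label{eq:PZ}
f_{k,s,\alpha}\colon \Fpm^2\to\Fpm^2,\qquad
f_{k,s,\alpha}(x,y)=\left(x^{2^k+1}+\alpha y^{(2^k+1)2^s},\ xy\right)
\end{equation}
of Zhou and Pott~\cite{ZP}, which we regard as functions on $\Fptwom$. Their main results are the following.

\begin{theorem}
\label{th:main}
Suppose that $m\ge4$ is even, that $0<k,\ell<\frac m2$ are integers coprime to $m$, that $0\le s,t\le\frac m2$ are even integers, and that $\alpha,\beta\in\Fpm^*$ are non-cubes. Then $f_{k,s,\alpha}$ is CCZ-equivalent to $f_{\ell,t,\beta}$ if and only if $(k,s)=(\ell,t)$.
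\end{theorem}

\begin{corollary}
\label{cor:count}
For even $m\ge4$, the functions in Theorem~\ref{th:main} represent
\[
\left(\left\lfloor\frac m4\right\rfloor+1\right)\frac{\varphi(m)}2
\]
CCZ-classes of APN functions on $\Fptwom$, where $\varphi$ is Euler's function.
\end{corollary}

The original proof is a long case analysis of linearized polynomials. G\"olo\u{g}lu and K\"olsch~\cite{GK} later found a more conceptual approach through Sylow subgroups of automorphism groups. We describe both in Section~\ref{sec:known}.

In this paper, we show that a few lines of plane linear algebra can replace both the case analysis and the group theory. The input map of an equivalence is a linearized polynomial with coefficients in the plane $\Fpm^2$. If we substitute it into the second coordinate function $xy$, the quadratic coefficients of the result are the $2\times2$ determinants of these vectors. Most of the determinants have to vanish, and this leaves at most four nonzero vectors. The parameters $k$ and $s$ can then be read off from the first coordinate function. The proof is in Section~\ref{sec:proof}. Like the earlier ones, it starts from the APN property of \eqref{eq:PZ} and from Yoshiara's general theorem on quadratic APN functions. We use no other results from the literature.

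\section{Preliminaries}
\label{sec:prelim}

In this section, we recall the definitions and fix our notation. The words \emph{linear} and \emph{affine} refer to the field $\F_2$. A function is \emph{quadratic} if it has algebraic degree two. In that case, $z\mapsto f(z+c)+f(z)$ is affine for every $c$.

\begin{definition}
Let $V$ be a finite vector space over $\F_2$, and let $f,g\colon V\to V$.
\begin{itemize}
\item The function $f$ is \emph{APN} if, for every $c\ne0$, the map $z\mapsto f(z+c)+f(z)$ takes no value more than twice.
\item The functions $f$ and $g$ are \emph{CCZ-equivalent} if an affine permutation of $V\times V$ maps the graph of $f$ onto the graph of $g$.
\item They are \emph{EA-equivalent} if $f\circ A_1=A_2\circ g+A_3$ for affine permutations $A_1,A_2$ of $V$ and an affine map $A_3$.
\end{itemize}
\end{definition}

Both relations are equivalence relations, and EA-equivalent functions are CCZ-equivalent. The converse holds in our setting.

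\begin{proposition}[{Yoshiara \cite[Theorem~1]{Y}}]
\label{prop:yoshiara}
CCZ-equivalent quadratic APN functions on $\F_2^n$, $n\ge2$, are EA-equivalent.
\end{proposition}

From now on, $m,k,\ell,s,t,\alpha,\beta$ are as in Theorem~\ref{th:main}. In particular, $k$ and $\ell$ are odd. We write
\[
x_i=x^{2^i}\qquad\text{and}\qquad y_i=y^{2^i},
\]
where all indices lie in $\Z_m=\Z/m\Z$. Raising to the power $2^r$ adds $r$ to an index. Since $2\ell\ne0$ in $\Z_m$, we have
\begin{equation}
\label{eq:pairs}
\{i,i+\ell\}=\{j,j+\ell\}\quad\Longrightarrow\quad i=j.
\end{equation}

Every function $h\colon\Fpm^2\to\Fpm$ is given by a unique polynomial of degree less than $2^m$ in each of $x$ and $y$. We say that a monomial \emph{occurs} in $h$ if its coefficient in this polynomial is nonzero. The affine functions are the $\Fpm$-linear combinations of $1$ and the $x_i,y_i$. By \emph{quadratic monomials} we mean $x_ix_j$ and $y_iy_j$ for $i\ne j$, and $x_iy_j$ for arbitrary $i,j$. The squares $x_i^2=x_{i+1}$ and $y_i^2=y_{i+1}$ are linear.

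\section{Known results on Pott-Zhou APN functions}
\label{sec:known}

In this section, we state the APN property and compare our proof with the earlier ones. The functions \eqref{eq:PZ} are visibly quadratic.

\begin{theorem}[{Zhou and Pott \cite[Corollary~2]{ZP}}]
\label{th:APN}
If $m$ and $s$ are even, $\gcd(k,m)=1$, and $\alpha\in\Fpm^*$ is a non-cube, then $f_{k,s,\alpha}$ is APN.
\end{theorem}

Kaspers and Zhou~\cite{KZ} restrict an EA-equivalence to the axes $y=0$ and $x=0$. They classify these restrictions through nested cases, using a description of all equivalences between Gold functions, and then examine sixteen ways of combining them. For $m=4$, they rely on computed $\Gamma$-ranks. We share their starting point, the comparison of coefficients, and determinants also appear in their equations for a single axis. The difference is that we do not restrict to the axes. Doing so discards the mixed monomials $x_iy_j$, and these are the ones that make our argument short.

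G\"olo\u{g}lu and K\"olsch~\cite{GK} treat the much larger class of biprojective functions. They choose a primitive prime divisor of $2^m-1$, which excludes $m=6$. Under a condition on a centralizer, to be verified for each family, Sylow's theorem then allows them to replace an equivalence by a semilinear one, after which they compare exponents. They point out that this gives another proof for the Pott-Zhou functions, but do not write it out. Recently, Ma, Liu and Huang~\cite{MLH} obtained semilinearity without Sylow's theorem for a different, trivariate family by computing the derivations of its polar form. We follow the same plan of first restricting the input map and then comparing exponents. Our contribution is to achieve the first step by the elementary Lemma~\ref{lem:key}.

\section{On the equivalence of Pott-Zhou APN functions}
\label{sec:proof}

In this section, we prove Theorem~\ref{th:main} and Corollary~\ref{cor:count}. We first dispose of the easy direction, by the same substitution as in \cite[Lemma~5.1]{KZ}.

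\begin{lemma}
\label{lem:trivial}
The functions $f_{k,s,\alpha}$ and $f_{k,s,\beta}$ are EA-equivalent.
\end{lemma}

\begin{proof}
The cubes have index $3$ in $\Fpm^*$, so $\beta^e/\alpha$ is a cube for some $e\in\{1,2\}$. The number $\gcd(2^k+1,2^m-1)$ divides $\gcd(2^{2k}-1,2^m-1)=3$. Hence $\beta^e/\alpha=c^{(2^k+1)2^s}$ for some $c\in\Fpm^*$. The linear permutation $A(x,y)=(x^e,cy^e)$ then satisfies $f_{k,s,\alpha}\circ A=A\circ f_{k,s,\beta}$.
\end{proof}

For the other direction, let $W$ be the $\Fpm$-span of the affine functions $\Fpm^2\to\Fpm$ together with
\[
x_iy_i\qquad\text{and}\qquad x_ix_{i+\ell}+\beta^{2^i}y_{i+t}y_{i+t+\ell}\qquad(i\in\Z_m).
\]
The displayed functions are the $2^i$-th powers of the two coordinate functions of $f_{\ell,t,\beta}$. Thus $W$ contains $A\circ f_{\ell,t,\beta}$ for every affine map $A\colon\Fpm^2\to\Fpm$. By inspection and \eqref{eq:pairs}, every function in $W$ obeys three rules:
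\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item\label{W1} $x_iy_j$ can occur only if $j=i$;
\item\label{W2} for $i\ne j$, the monomials $x_ix_j$ and $y_iy_j$ can occur only if $j=i\pm\ell$;
\item\label{W3} $x_ix_{i+\ell}$ occurs if and only if $y_{i+t}y_{i+t+\ell}$ occurs.
\end{enumerate}

\begin{lemma}
\label{lem:key}
Let $L=(L_A,L_B)$ be a linear permutation of $\Fpm^2$ with $L_AL_B\in W$. Then
\[
L(x,y)=\sum_{i\in J}(x_iu_i+y_iv_i)
\]
with vectors $u_i,v_i\in\Fpm^2$, where for some $j\in\Z_m$ either $J=\{j\}$, or $t=0$ and $J=\{j,j+\ell\}$.
\end{lemma}

\begin{proof}
Like every linear map on $\Fpm^2$, the map $L$ can be written as $\sum_{i\in\Z_m}(x_iu_i+y_iv_i)$ with $u_i,v_i\in\Fpm^2$. As the characteristic is two, the quadratic monomials
\[
x_ix_j,\qquad y_iy_j,\qquad x_iy_j
\]
have the respective coefficients
\[
\det(u_i,u_j),\qquad\det(v_i,v_j),\qquad\det(u_i,v_j)
\]
in $L_AL_B$. So a quadratic monomial occurs in $L_AL_B$ exactly when its two vectors form a basis of the plane $\Fpm^2$. We will use that a vector whose determinant with both vectors of a basis vanishes is zero.

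\emph{Case 1: some $x_jx_{j+\ell}$ occurs in $L_AL_B$.} Put $J=\{j,j+\ell\}$. Then $u_j,u_{j+\ell}$ is a basis, so \ref{W1} gives $v_i=0$ for all $i\notin J$. By \ref{W3}, also $v_{j+t},v_{j+t+\ell}$ is a basis. Hence $\{j+t,j+t+\ell\}=J$, and $t=0$ by \eqref{eq:pairs}. Now $v_j,v_{j+\ell}$ is a basis, so \ref{W1} gives $u_i=0$ for all $i\notin J$.

\emph{Case 2: no $x_jx_{j+\ell}$ occurs in $L_AL_B$.} By \ref{W1}--\ref{W3}, all the determinants vanish, except possibly those of the form $\det(u_j,v_j)$. Since $L$ is surjective, the vectors $u_i,v_i$ span the plane, so $u_j,v_j$ is a basis for some $j$. For $i\ne j$, both $u_i$ and $v_i$ have determinant zero with $u_j$ and with $v_j$. Hence $u_i=v_i=0$, and we can take $J=\{j\}$.
\end{proof}

With this lemma, the main theorem is a matter of comparing indices.

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $(k,s)=(\ell,t)$, apply Lemma~\ref{lem:trivial}. Conversely, let $f=f_{k,s,\alpha}$ and $g=f_{\ell,t,\beta}$ be CCZ-equivalent. By symmetry, we may assume $s\le t$. Theorem~\ref{th:APN} and Proposition~\ref{prop:yoshiara} give an EA-equivalence $f\circ A_1=A_2\circ g+A_3$. Let $L=(L_A,L_B)$ be the linear part of $A_1$. As $f$ is quadratic, $f\circ L$ differs from $f\circ A_1$ by an affine map. Therefore both coordinate functions of $f\circ L$, namely
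\[
h=L_AL_A^{2^k}+\alpha L_B^{2^s}L_B^{2^{s+k}}\qquad\text{and}\qquad L_AL_B,
\]
lie in $W$. Note that $h\ne0$, since $h$ takes the value $1$ at $L^{-1}(1,0)$.

Let $J$ be as in Lemma~\ref{lem:key}. Multiplying out, we see that $h$ is an $\Fpm$-linear combination of the products
\begin{equation}
\label{eq:products}
z_{a+r}\,z'_{b+r+k},\qquad\text{where } z,z'\in\{x,y\},\quad a,b\in J,\quad r\in\{0,s\}.
\end{equation}

\emph{Step 1: $k=\ell$.} The two indices in \eqref{eq:products} differ by $k$, $k+\ell$ or $k-\ell$. Suppose $k\ne\ell$. Since $0<k,\ell<\frac m2$, none of these differences is $0$ in $\Z_m$, and $k\ne\pm\ell$ in $\Z_m$. The differences $k+\ell$ and $k-\ell$ are not $\pm\ell$ in $\Z_m$ either, because they and $m$ are even while $\ell$ is odd. So every product in \eqref{eq:products} is a quadratic monomial forbidden by \ref{W1} or \ref{W2}. This forces $h=0$, a contradiction.

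\emph{Step 2: $s=t$.} If $t=0$, then $s=0$ as $s\le t$. Let $t\ne0$. Then $J=\{j\}$, so every product in \eqref{eq:products} is a quadratic monomial with index set
\[
\{j,\,j+\ell\}\qquad\text{or}\qquad\{j+s,\,j+s+\ell\}.
\]
By \ref{W1}, the mixed ones do not occur in $h$. As $h\ne0$, rule \ref{W3} yields an index $i$ such that both $x_ix_{i+\ell}$ and $y_{i+t}y_{i+t+\ell}$ occur in $h$. By \eqref{eq:pairs}, the two distinct indices $i$ and $i+t$ both lie in $\{j,j+s\}$. Thus $t=\pm s$ in $\Z_m$, and $0\le s,t\le\frac m2$ gives $s=t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Non-cubes exist because $3$ divides $2^m-1$. By Theorem~\ref{th:main}, the classes correspond to the admissible pairs $(k,s)$. There are $\lfloor\frac m4\rfloor+1$ even integers $s$ in $[0,\frac m2]$. The map $k\mapsto m-k$ has no fixed point among the $\varphi(m)$ integers in $(0,m)$ coprime to $m$, so half of them are smaller than $\frac m2$.
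\end{proof}

\section{Conclusion and open questions}

We have reproved the classification of the Pott-Zhou APN functions for all even $m\ge4$. The coordinate function $xy$ alone confines an equivalence to one or two powers of the Frobenius automorphism, and the other coordinate function then reveals $k$ and $s$. We have not revisited the automorphism groups, which are also determined in~\cite{KZ}. Two questions suggest themselves:
\begin{itemize}
\item The Taniguchi APN functions, classified in~\cite{KZ2}, also have $xy$ as a coordinate function, but their other coordinate function contains a mixed monomial, so \ref{W1} fails. Does a variant of Lemma~\ref{lem:key} give an equally short classification of that family?
\item Is there a direct argument of similar length for CCZ-equivalence of the functions \eqref{eq:PZ} that avoids Proposition~\ref{prop:yoshiara}?
\end{itemize}

\begin{thebibliography}{9}

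\bibitem{GK}
F.~G\"olo\u{g}lu and L.~K\"olsch.
Equivalences of biprojective almost perfect nonlinear functions.
\emph{Combinatorial Theory} 5(3) (2025), \#7. arXiv:2111.04197.

\bibitem{KZ}
C.~Kaspers and Y.~Zhou.
A lower bound on the number of inequivalent APN functions.
\emph{Journal of Combinatorial Theory, Series A} 186 (2022).
Our numbering and description follow arXiv:2002.00673.

\bibitem{KZ2}
C.~Kaspers and Y.~Zhou.
The number of almost perfect nonlinear functions grows exponentially.
\emph{Journal of Cryptology} 34(1) (2021). arXiv:2004.11896.

\bibitem{MLH}
J.~Ma, Y.~Liu and Q.~Huang.
CCZ-equivalence and enumeration of triprojective APN functions.
Preprint, 2026. arXiv:2608.11939.

\bibitem{Y}
S.~Yoshiara.
Equivalences of quadratic APN functions.
\emph{Journal of Algebraic Combinatorics} 35 (2012), 461--475.

\bibitem{ZP}
Y.~Zhou and A.~Pott.
A new family of semifields with 2 parameters.
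\emph{Advances in Mathematics} 234 (2013), 43--60.

\end{thebibliography}

\end{document}
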